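\documentclass[oneside,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=1.25in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollaryi}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\VV}{\mathbb V}
\newcommand{\OO}{\mathcal O}
\newcommand{\FF}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\N}{\mathcal N}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\g}{\mathfrak g}
\newcommand{\I}{\mathfrak I}
\newcommand{\slt}{\mathfrak{sl}_2}
\newcommand{\Der}{\operatorname{Der}}
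\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sym}{\operatorname{Sym}}

\title{Isomonodromic components of the spaces of foliations\\ on projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that two families of isomonodromy equations are rigid as algebraic foliations once they have at least two times: the Schlesinger equations of any simple Lie algebra, and the first Painlev\'e hierarchy. They give infinitely many generically reduced irreducible components of the spaces of foliations on $\PP^N$, of a new kind. The general member of a Painlev\'e component is not a pullback of a foliation by curves, is not transversely projective, and lies in no foliation of smaller positive codimension. Thus the dichotomy conjectured in codimension one fails on whole components in every even codimension at least four.
\end{abstract}

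\tableofcontents

\bigskip
{\small\noindent\textbf{\textit{Keywords:}} Projective foliations - Moduli spaces - Rigidity - Isomonodromic deformations - Rational pullbacks.}

\section{Introduction}

This article concerns the irreducible components of the space of codimension $q$ foliations on $\PP^N$. This is the locally closed subscheme
$\FF^q(\PP^N,d)\subseteq \PP H^0(\PP^N,\Omega^q_{\PP^N}(d))$
of forms that vanish in codimension at least two and satisfy
\begin{equation}\label{integrable}
i_v\omega\wedge\omega=0,\qquad i_v\omega\wedge d\omega=0\qquad\text{for all } v\in\textstyle\bigwedge^{q-1}\CC^{N+1}.
\end{equation}
The components of lowest degree in codimension one were determined in \cite{Jo,CLN}. In higher degree one proceeds by exhibiting families that are stable under deformation.

To our knowledge, the families described so far have two sources. The first is the foliations by curves, for which \eqref{integrable} imposes no condition, and their pullbacks \cite{CLE,CSLN}. The second is the foliations that can be integrated explicitly: fibrations \cite{CPV}, logarithmic foliations \cite{CA,GA}, and orbits of linear groups \cite{CP}. In codimension one this agrees with the conjecture of Brunella and Cerveau--Lins Neto (see \cite{CLLPT}), according to which a foliation is transversely projective or is the pullback of a foliation on a surface.

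The closest earlier works are \cite{CP} and \cite{GMQV}. Cukierman and Pereira proved that a splitting of the tangent sheaf persists under deformation when the singular set is small, and they obtained rigid foliations from rigid Lie algebras of linear vector fields. Gargiulo Acea, Molinuevo, Quallbrunn and Velazquez proved the stability of generic pullbacks of suitable split codimension one foliations on weighted projective spaces. The split foliations to which these results have been applied again come from the two sources above.

Here we show that isomonodromic deformations are a third source. In suitable homogeneous coordinates they define split foliations, generated in part by nonlinear vector fields. We prove that these foliations have no nontrivial integrable deformations. The deformations are not assumed to preserve a Lax pair, a symplectic form, a first integral or an invariant hypersurface. The only condition imposed is \eqref{integrable}.

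\subsection{Statement of results}

A foliation on a weighted projective space $\PP^m(\bar e)$ is given by a weighted homogeneous polynomial $q$-form $\alpha$ which is annihilated by the radial field, vanishes in codimension at least two, and satisfies \eqref{integrable}. A \emph{Zariski tangent vector} of $\alpha$ is a form $\beta$ of the same degree, also annihilated by the radial field, such that $\alpha+\varepsilon\beta$ satisfies \eqref{integrable} modulo $\varepsilon^2$.

\begin{definition}
The foliation $\alpha$ is \emph{rigid} if each of its Zariski tangent vectors is the Lie derivative of $\alpha$ along a polynomial vector field of degree zero.
\end{definition}

\begin{definition}
Let $\g$ be a simple complex Lie algebra and let $\VV_k$ be the space of polynomials in $x$ of degree at most $k$. A general point $[P:L]$ of
\[
\PP^m=\PP(\VV_n\oplus\g\otimes\VV_{n-2}),\qquad m=n+(n-1)\dim\g,
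\]
is a Fuchsian connection on $\PP^1$ with matrix $L/P=\sum_{i=1}^n A_i/(x-t_i)$, where $\sum A_i=0$. The \emph{Schlesinger foliation} $\mathcal S(\g,n)$ is generated by simultaneous conjugation of the $A_i$ and by the equations of \cite{Sch},
\[
dA_i=\sum_{j\neq i}[A_j,A_i]\,d\log(t_i-t_j).
\]
\end{definition}

Modulo M\"obius transformations there are $n-3$ times. For $\g=\slt$ the equations reduce to the Garnier systems, and for $n=4$ to the sixth Painlev\'e equation.

\begin{definition}
Let $M\simeq\CC^{3g}$ be the space of matrices $L=\left(\begin{smallmatrix}V&U\\W&-V\end{smallmatrix}\right)$ with
\[
U=x^g+\sum_{i=1}^g u_ix^{g-i},\quad V=\sum_{i=1}^g v_ix^{g-i},\quad W=x^{g+1}-u_1x^g+\sum_{i=2}^{g+1}w_ix^{g+1-i}.
\]
Give $u_i,v_i,w_i$ the weights $2i,2i+1,2i$, and add a coordinate $\hbar$ of weight $2g+3$. The \emph{Painlev\'e foliation} $\mathcal P(g)$ on the resulting space $\PP^{3g}(\bar e)$ is generated by the vector fields $X_1,\dots,X_g$ given by $X_i\hbar=0$ and
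\begin{equation}\label{lax}
X_iL=[A_i,L]+\hbar\,\partial_xA_i,\qquad A_i=(x^{i-1-g}L)_+-u_iE_{21}.
\end{equation}
Here $(\ )_+$ is the polynomial part and $E_{ij}$ is an elementary matrix.
\end{definition}

For $\hbar=1$ this is the Lax form of the first Painlev\'e hierarchy \cite{Ta}, up to a triangular change of generators. Weighted projective compactifications of Painlev\'e equations were introduced by Chiba \cite{Ch}.

\begin{theorem}[Main Theorem]\label{main}
The following foliations have split tangent sheaf and are rigid:
\begin{enumerate}
\item $\mathcal S(\g,n)$, for every simple Lie algebra $\g$ and every $n\geq5$;
\item $\mathcal P(g)$, for every $g\geq2$.
\end{enumerate}
\end{theorem}

\begin{corollaryi}\label{components}
For $n\geq5$, the closure of the $\mathrm{PGL}_{m+1}$-orbit of $\mathcal S(\g,n)$ is an irreducible component of the space of foliations on $\PP^m$.

Moreover, let $\alpha$ be any foliation of Theorem \ref{main}, of codimension $q$ and degree $d$ on $\PP^m(\bar e)$. For $N\geq m+2$ and $k\geq1$, the pullbacks of $\alpha$ under general rational maps $\PP^N\dashrightarrow\PP^m(\bar e)$ of degree $k$ are dense in an irreducible component of $\FF^q(\PP^N,kd)$.

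The space of foliations is generically reduced along all these components.
\end{corollaryi}

The next result shows that the Painlev\'e components cannot be obtained from the known sources by pullbacks, intersections or finite covers.

\begin{theorem}\label{exotic}
Let $g\geq2$, and let $\mathcal G$ be the pullback of $\mathcal P(g)$ under any dominant rational map $Y\dashrightarrow\PP^{3g}(\bar e)$. Then:
\begin{enumerate}
\item $\mathcal G$ is not a rational pullback of a foliation of dimension less than $g$;
\item $\mathcal G$ is contained in no foliation of codimension $q$ with $0<q<2g$;
\item $\mathcal G$ has no rational transverse projective connection invariant under holonomy. In particular it is neither transversely affine nor transversely projective.
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
General element & $N$ & $q$ & $d$\\
\hline
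$\mathcal S(\g,n)$, $n\ge5$ & $=n+(n-1)\dim\g$ & $(n-2)\dim\g$ & $(n-1)(\dim\g+2)$\\
$F^*\mathcal S(\g,n)$, $n\ge5$ & $\geq n+2+(n-1)\dim\g$ & $(n-2)\dim\g$ & $k(n-1)(\dim\g+2)$\\
$F^*\mathcal P(g)$, $g\ge2$ & $\geq 3g+2$ & $2g$ & $k(2g+1)(2g+3)$\\
\hline
\end{tabular}
\caption{Isomonodromic components of $\FF^q(\PP^N,d)$. The map $F$ has degree $k$.}
\end{table}

The first examples are components of $\FF^9(\PP^{17},20)$ and of $\FF^4(\PP^8,35)$. The latter comes from $\PP(2,3,4,4,5,6,7)$. All our examples have codimension at least four, so they say nothing about the conjecture in codimension one.

\section{Preliminaries}

Let $S=\CC[x_0,\dots,x_m]$ with $\deg x_i=e_i>0$, and let $R=\sum e_ix_i\partial/\partial x_i$. A vector field has degree $\mu$ if it raises degrees by $\mu$. A rational map $\PP^N\dashrightarrow\PP^m(\bar e)$ of degree $k$ is given by homogeneous polynomials $F_i$ of degrees $ke_i$.

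\begin{definition}
A submodule $\T\subseteq\Der S$ is \emph{good} if it is closed under brackets and has a homogeneous basis $R,X_1,\dots,X_r$ whose members are linearly independent at every point outside a closed set $\Sigma\subseteq\CC^{m+1}$ of codimension at least three.
\end{definition}

A good module defines the foliation $\alpha=i_Ri_{X_1}\cdots i_{X_r}\,dx_0\wedge\dots\wedge dx_m$. It has split tangent sheaf, codimension $m-r$ and degree $\sum e_i+\sum\deg X_j$.

Put $\N=\Der S/\T$. A \emph{cocycle} is an $S$-linear map $\xi:\T\to\N$ such that
\begin{equation}\label{cocycle}
\xi([X,Y])=[X,\xi(Y)]-[Y,\xi(X)].
\end{equation}
The \emph{coboundary} of $\eta\in\N$ is $\partial\eta(X)=[X,\eta]$. We write $H^1(\T)$ for the space of cocycles of degree zero with $\xi(R)=0$, modulo coboundaries of degree zero.

\begin{lemma}\label{tangent}
If $\T$ is good and $H^1(\T)=0$, then $\alpha$ is rigid.
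\end{lemma}

\begin{proof}
Let $\beta$ be a Zariski tangent vector of any foliation $\omega$. Away from the zeros of $\omega$, the kernel of $\omega+\varepsilon\beta$ is an involutive subbundle containing $R$. It is spanned by the fields $X+\varepsilon\xi(X)$, where $\xi$ is a homomorphism from the tangent bundle of the foliation to its normal bundle. Involutivity is \eqref{cocycle}. The map $\beta\mapsto\xi$ has kernel $\CC\omega$, and it sends the Lie derivative of $\omega$ along $\eta$ to $\pm\partial\eta$.

For $\omega=\alpha$ we have $H^1(\CC^{m+1}\setminus\Sigma,\OO)=0$. Hence $\N$ is the module of sections of the normal bundle on $\CC^{m+1}\setminus\Sigma$, and $\xi$ is a cocycle in the sense above. Finally, $\alpha$ is a multiple of its Lie derivative along $R$.
\end{proof}

We will remove denominators with the following lemma.

\begin{lemma}\label{division}
Let $h:Y\to Z$ be a homogeneous polynomial map between affine spaces with positive weights. Suppose that all its fibers are integral of dimension $\dim Y-\dim Z$. Then there is a graded $\OO(Z)$-linear retraction $\rho:\OO(Y)\to\OO(Z)$, and the following hold.
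\begin{enumerate}
\item A polynomial that is constant on general fibers lies in $\OO(Z)$.
\item Let $s\in\OO(Z)$ be irreducible, and let $\phi\in\OO(Y)\otimes_{\OO(Z)}\CC(Z)$ satisfy $\rho(\phi)=0$. If the relative differential of $\phi$ has no pole along $s\circ h=0$, then neither does $\phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map is flat, so $\OO(Y)$ is a graded free $\OO(Z)$-module with a basis containing $1$. This gives $\rho$. The fiber over the generic point of any subvariety of $Z$ is geometrically integral. So a function on that fiber with zero differential belongs to the residue field, and equals its image under $\rho$. This proves (1).

For (2), suppose that $\phi$ has a pole of order $j>0$. Modulo $s$, the function $s^j\phi$ has zero relative differential. Therefore $s^j\phi\equiv\rho(s^j\phi)=0$, a contradiction.
\end{proof}

In particular, consider a relative $1$-form that is regular in codimension one and exact on general fibers. By Grothendieck's comparison theorem it is algebraically exact on the generic fiber. By (2) it is the relative differential of a polynomial.

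\subsection{Idea of the proof}

In both cases we test a cocycle along an invariant hypersurface.

For $\mathcal S(\g,n)$ this is the locus where two poles collide. After averaging, the cocycle is invariant under conjugation and M\"obius transformations. Its value on the flow that separates the two poles is then determined by weights, and \eqref{cocycle} transfers this information to the other flows. Two candidate deformations remain. One fails because $2n-4>n$. The other fails because, when $n\geq5$, two disjoint pairs of poles can collide independently. Restriction to such degenerations is also the method of Godfard \cite{Go} for the rigidity of certain linear representations of mapping class groups.

For $\mathcal P(g)$ the hypersurface is $\hbar=0$. There the foliation is Mumford's fibration in affine Jacobians \cite{Mu}, whose cohomology was studied in \cite{NS}. To first order in $\hbar$, the holonomy translates the periods of $y\,dx$. This is the classical Whitham averaging; we use it in the coordinates $(z,\theta)$ that appear in \cite{BM,DM}. The leading term of a cocycle is then a vector-valued $1$-form on the space of spectral curves. When $g\geq2$, the cup product on the Jacobian forces this form to be closed. We integrate it by homogeneity and check that the primitive is polynomial.

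\section{Proof of the Main Theorem}

\subsection{The Schlesinger foliation}

Let $n\geq5$. Let $G$ be the adjoint group of $\g$ and $\kappa$ the Killing form. The group $H=\mathrm{SL}_2\times G$ acts linearly on $\VV_n\oplus\g\otimes\VV_{n-2}$. Let $\D$ be the hypersurface defined by the discriminant of the binary form $P$.

Where $P=p\prod(x-t_i)$ has $n$ distinct roots, we use the coordinates $p,t_i,A_i$ and put $\A=L/P$. The Schlesinger equations are the commuting vector fields
\[
\nabla_i=\frac{\partial}{\partial t_i}+\sum_{j\neq i}\frac{\Omega_{ij}}{t_i-t_j},
\]
where $\Omega_{ij}A_i=[A_j,A_i]$, $\Omega_{ij}A_j=[A_i,A_j]$, and $\Omega_{ij}$ kills the other coordinates. They commute with $R=p\,\partial/\partial p$ and with $\g$.

The involutive distribution spanned by $R$, $\g$ and the $\nabla_i$ contains $\slt$. Indeed, $\sum t_i^k\nabla_i\equiv\sum t_i^k\partial/\partial t_i$ modulo $\g$ for $k=0,1,2$. The distribution is therefore $H$-invariant. Let $\T$ be the module of polynomial vector fields tangent to it and to $\D$. It is $H$-invariant and closed under brackets.

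Define
\[
Y(\lambda)=\sum_i\frac{P(\lambda)}{\lambda-t_i}\nabla_i=\sum_{k=0}^{n-1}\lambda^kY_k.
\]
Thus $Y_k=\sum_i\phi_k(t_i)\nabla_i$, where $\phi_k$ is a polynomial of degree $n-1-k$ with leading coefficient $p$. Comparing polar parts gives
\begin{equation}\label{gauge}
Y(\lambda)\A=\partial_x\Gamma+[\Gamma,\A],\qquad \Gamma=\frac{P(\lambda)\A-L(\lambda)}{x-\lambda}.
\end{equation}
It follows that
\begin{equation}\label{Y}
\begin{aligned}
Y(\lambda)P&=\frac{P(\lambda)P'-P'(\lambda)P}{x-\lambda},\\
Y(\lambda)L&=\partial_x\frac{P(\lambda)L-L(\lambda)P}{x-\lambda}+\frac{L(\lambda)P'-P'(\lambda)L-[L(\lambda),L]}{x-\lambda}.
\end{aligned}
\end{equation}
So the $Y_k$ are polynomial fields with quadratic coefficients. They are tangent to $\D$, because $Y(\lambda)P$ vanishes at every double root of $P$.

\begin{lemma}\label{goodS}
The module $\T$ is good. A basis consists of $R$, a basis of $\slt\oplus\g$, and $Y_0,\dots,Y_{n-4}$. Every polynomial vector field on $\VV_n$ tangent to $\D$ is the $P$-component of an element of $\T$.
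\end{lemma}

\begin{proof}
Let $K$ be the set of those $L$ whose $n-1$ coefficients commute with some nonzero $c\in\g$. We may take $c$ semisimple or nilpotent, so only finitely many conjugacy classes of centralizers occur. A centralizer has some codimension $\nu\geq2$, and its conjugates depend on at most $\nu$ parameters. Hence $K$ has codimension at least $2(n-2)$.

The $P$-components of $R,\slt,Y_0,\dots,Y_{n-4}$ are tangent to $\D$ and generically independent. Their determinant has degree $4+2(n-3)=2n-2$, which is the degree of the discriminant. By Saito's criterion \cite{Sa} they form a basis of the fields on $\VV_n$ tangent to $\D$. An element of $\T$ with zero $P$-component is a combination of the fields of $\g$. Its coefficients are regular outside $K$, hence polynomial. This gives the basis.

It remains to bound $\Sigma$. By $H$-invariance we may assume $p\neq0$. Then $R,\g,Y_0,\dots,Y_{n-1}$ also give a basis, and only $R$ moves $p$. By \eqref{gauge} and \eqref{Y}, a linear relation at $(P,L)$ gives $c\in\g$ and $\phi\in\VV_{n-1}$, not both zero, such that
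\[
\phi P'\equiv0 \bmod P,\qquad \partial_x\Gamma+[\Gamma,\A]=0\quad\text{for}\quad\Gamma=c-\frac{\phi L\bmod P}{P}.
\]
If $\phi=0$, then $L\in K$. Otherwise $\phi/P$ has a pole at a multiple root $s$ of $P$. The locus $L(s)=0$ has codimension at least four, so assume $L(s)\neq0$. Then $\Gamma$ has a pole at $s$ with leading coefficient proportional to $L(s)$. The invariant polynomials of $\Gamma$ are constant in $x$, so $L(s)$ is nilpotent.

This gives codimension at least three, unless $\g=\slt$ and $P$ has one double root $s$ and simple roots $t_3,\dots,t_n$. In that case $\Gamma=c+bL(s)/(x-s)$ with $b\neq0$, and $[\Gamma(t_j),A_j]=0$. If $\Gamma$ vanishes at one of $t_3,t_4,t_5$, the residues at the other two are proportional to $L(s)$. If not, all three residues lie in the span of $c$ and $L(s)$. In both cases $A_3,A_4,A_5$ are linearly dependent, which is a third independent condition.
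\end{proof}

For $a\in\slt\oplus\g$ and a cocycle $\xi$, equation \eqref{cocycle} says that $a\cdot\xi=\partial(\xi(a))$. By complete reducibility, every class in $H^1(\T)$ has an $H$-invariant representative $\xi$. For such a representative $\partial(\xi(a))=0$, so $\xi([a,a'])=0$ for all $a,a'\in\slt\oplus\g$. Thus $\xi$ vanishes on $R$ and on $\slt\oplus\g$.

Write $P=\sum p_jx^j$ and $L=\sum L_jx^j$. Normalize the weights of the diagonal torus of $\mathrm{SL}_2$ so that $p_j$ and $L_j$ have weights $\frac n2-j$ and $\frac n2-1-j$. Then $Y_k$ has weight $\frac n2-2-k$. So the quotient of $\T$ by the submodule generated by $R$ and $\slt\oplus\g$ is $S\otimes\VV_{n-4}$. We lift $\xi$ to an $H$-equivariant $S$-linear map from this quotient to $\Der S$, and keep the name $\xi$.

The polynomial $\xi(Y_0)p_0$ is quadratic, $G$-invariant and of weight $n-2$. Modulo $(p_0,p_1)$ it is therefore a multiple of $\kappa(L_0,L_0)$. The polynomial $\xi(Y_0)L_0$ is quadratic of weight $n-3$, so it vanishes when $p_0=p_1=L_0=0$. By translation, there is a constant $c$ such that, whenever $P(s)=P'(s)=0$,
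\begin{equation}\label{weights}
\begin{aligned}
&(\xi(Y(s))P)(s)=c\,\kappa(L(s),L(s)),\\
&(\xi(Y(s))L)(s)=0\quad\text{if moreover }L(s)=0.
\end{aligned}
\end{equation}

Near a polynomial with exactly one double root, write
\[
P=((x-s)^2-\delta)\,Q,\qquad \A=\frac{B+(x-s)C}{(x-s)^2-\delta}+\sum_{j\geq3}\frac{A_j}{x-t_j}.
\]
Then $p,s,\delta,B$ and the $t_j,A_j$ with $j\geq3$ are coordinates, and $C=-\sum_{j\ge3}A_j$. If $t_1=s+\tau$ and $t_2=s-\tau$, we have
\[
\delta=\tau^2,\qquad B=\tau(A_1-A_2),\qquad C=A_1+A_2.
\]

Put $u=\tau(\nabla_1-\nabla_2)$, and let $v$ denote any of $\nabla_1+\nabla_2,\nabla_3,\dots,\nabla_n$. These fields commute. Their $P$-components are $2\delta\,\partial/\partial\delta$, $\partial/\partial s$ and $\partial/\partial t_j$. Hence they are related to $Y_0,\dots,Y_{n-1}$ by an invertible holomorphic matrix depending only on $P$. The cocycle condition reads
\begin{equation}\label{uv}
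[u,\xi(v)]-[v,\xi(u)]\in\T.
\end{equation}
On $\delta=0$ we have $Y(s)=Q(s)u$ and $L(s)=Q(s)B$. There \eqref{Y} gives
\begin{equation}\label{u}
uP=0,\qquad u\A=\frac{B}{(x-s)^2}-\frac{[B,\A]}{x-s},\qquad uB=B+[C,B].
\end{equation}

\begin{lemma}\label{step1}
The lift can be chosen so that $\xi(Y)P=0$ for all $Y\in\T$.
\end{lemma}

\begin{proof}
Apply \eqref{uv} to $\delta$ and restrict to $\delta=0$. We obtain
\[
(u-2)(\xi(v)\delta)=v(\xi(u)\delta).
\]
On $\delta=0$ every tangent vector $\eta$ satisfies $(\eta P)(s)=-Q(s)\,\eta\delta$. So \eqref{weights} gives $\xi(u)\delta=-c\,\kappa(B,B)$. The function
\[
\kappa(B,B)+\delta\,\kappa(C,C)=2\delta\,\bigl(\kappa(A_1,A_1)+\kappa(A_2,A_2)\bigr)
\]
is killed by $v$. Hence $(u-2)(\xi(v)\delta)=0$ on $\delta=0$.

By $G$-invariance, $\xi(v)\delta=b_0+b_2$ with $b_j$ of degree $j$ in $L$. By \eqref{u}, the field $u$ is the Euler field of the variable $B$ plus a field that raises the degree in $L$ by one. Taking the parts of degrees $0$ and $2$, we find that $b_0=0$ and that $b_2$ is a quadratic form in $B$. So $b_2$ is a multiple of $\kappa(B,B)$.

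Now write $\xi(Y_k)P=\Phi_0(P)+\Phi_2(L)$, with $\Phi_0,\Phi_2$ quadratic and with values in $\VV_n$. We have shown that $\Phi_0$ is tangent to $\D$, and that
\[
\Phi_2(L)(s)=a(s)\,\kappa(L(s),L(s))
\]
for all $s$ and $L$. Taking $L$ constant shows that $a$ is a polynomial. For general $L$ the last factor has degree $2n-4>n$, so $a=0$. By Lemma \ref{goodS} and complete reducibility, we can remove $\Phi_0$ by subtracting an equivariant map with values in $\T$.
\end{proof}

From now on we use this lift. By $G$-invariance, $\xi=\xi^1+\xi^2$, where $\xi^j(Y_k)L$ has degree $j$ in $L$.

\begin{lemma}\label{step2}
Every field $\xi(Y)$ is tangent to $Z=\{\delta=0,\ B=0\}$.
\end{lemma}

\begin{proof}
The fields $u$ and $v$ are holomorphic in the variables $p,s,\tau,t_j,A_i$, and they are tangent to $\tau=0$, which maps onto $Z$. So every element of $\T$ is tangent to $Z$. By \eqref{weights}, so is $\xi(u)$. By \eqref{uv}, so is $[u,\xi(v)]$. Since $u$ vanishes on $Z$, equation \eqref{u} gives $(1+\operatorname{ad}C)(\xi(v)B)=0$ on $Z$. The operator $1+\operatorname{ad}C$ is generically invertible.
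\end{proof}

\begin{lemma}\label{step3}
We have $\xi^1=0$.
\end{lemma}

\begin{proof}
Let $E=\{a\in\CC^n:\sum a_i=0\}$, so that $(A_i)\in\g\otimes E$. By Schur's lemma, $\Xi=\sum\xi^1(\nabla_i)\,dt_i$ is a rational $1$-form on $(\PP^1)^n$ with values in $\operatorname{End}E$. It is M\"obius invariant, so it is regular outside the diagonals. The part of \eqref{cocycle} that is linear in the $A_i$ says that $d\Xi$ takes values in $\g$. Since $d\Xi$ is $G$-invariant, it vanishes.

By Lemma \ref{step2}, the functions $\xi(u)B$ and $\xi(v)B$ are divisible by $\tau$ in the variables $p,s,\tau,t_j,A_i$. So $\xi(u)$ and $\xi(v)$ are holomorphic in these variables, and $\Xi$ has at most simple poles. The residue theorem gives
\begin{equation}\label{residues}
\Xi=\sum_{i<j}\xi_{ij}\,d\log(t_i-t_j),\qquad \sum_{j\neq i}\xi_{ij}=0,
\end{equation}
with constants $\xi_{ij}=\xi_{ji}\in\operatorname{End}E$. These are equivariant under permutations of the poles. Hence there are scalars $a,a',b$ with
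\[
\xi_{ij}A_k=aA_k+b(A_i+A_j)\quad(k\neq i,j),\qquad \xi_{ij}(A_i-A_j)=a'(A_i-A_j).
\]
In particular, $\xi_{12}A_1$ is a combination of $A_1$ and $A_2$.

Apply \eqref{cocycle} to the first integral $I=\kappa(A_1,A_1)$, and take the part that is cubic in the $A_i$. It says that the form
\[
\sum_{i<j,\ k<l}\Omega_{ij}(\xi_{kl}I)\;d\log(t_i-t_j)\wedge d\log(t_k-t_l)
\]
is exact. Integrating over a small torus around $t_1=t_2$ and $t_3=t_4$ gives
\[
\Omega_{12}(\xi_{34}I)=\Omega_{34}(\xi_{12}I).
\]
The right side is zero, and the left side is $2b\,\kappa([A_2,A_1],A_3+A_4)$. Since $n\geq5$, the residues $A_1,\dots,A_4$ are independent variables, so $b=0$.

Therefore $\xi_{ij}=b_0+b_1\sigma_{ij}$, where $\sigma_{ij}$ is the transposition and $b_0,b_1\in\CC$. The operator $\sum_{j>1}\sigma_{1j}$ has the two eigenvalues $-1$ and $n-2$ on $E$. So \eqref{residues} forces $b_0=b_1=0$.
\end{proof}

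\begin{proof}[Proof of Theorem \ref{main} (1)]
We are left with an $H$-equivariant map
\[
\xi^2:\VV_{n-4}\otimes\Sym^2(\g\otimes\VV_{n-2})\longrightarrow\g\otimes\VV_{n-2}.
\]
By Lemma \ref{step2}, $(\xi^2(Y)L)(s)=0$ whenever $L(s)=0$. Expand $\xi^2$ in a basis of the equivariant products $\g\otimes\g\to\g$, each of them symmetric or skew. Each coefficient is an $\mathrm{SL}_2$-equivariant map of bundles on $\PP^1$,
\[
\VV_{n-4}\otimes\Sym^2\VV_{n-2}\otimes\OO\to\OO(n-2)\quad\text{or}\quad \VV_{n-4}\otimes\textstyle\bigwedge^2\VV_{n-2}\otimes\OO\to\OO(n-2).
\]
It vanishes on $\Sym^2\mathcal K$, respectively $\bigwedge^2\mathcal K$, where $\mathcal K=\VV_{n-3}\otimes\OO(-1)$ is the kernel of the evaluation map $\VV_{n-2}\otimes\OO\to\OO(n-2)$.

The corresponding quotients of the symmetric and exterior squares are $\VV_{n-2}\otimes\OO(n-2)$ and $\mathcal K\otimes\OO(n-2)$. So the coefficients lie in
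\[
(\VV_{n-4}\otimes\VV_{n-2})^{\mathrm{SL}_2}=0\qquad\text{and}\qquad(\VV_{n-4}\otimes\VV_{n-3}\otimes\VV_1)^{\mathrm{SL}_2}\simeq\CC
\]
respectively. The bracket is the only skew equivariant product up to scale, because the Casimir operator acts on the kernel of $\bigwedge^2\g\to\g$ by twice its eigenvalue on $\g$ \cite{Ko}. Thus the space of invariant cocycles has dimension at most one.

Let $\eta$ be the Euler field of the variable $L$. Then $\partial\eta$ is invariant, and
\[
\partial\eta(\nabla_1)=-\sum_{j>1}\frac{\Omega_{1j}}{t_1-t_j}.
\]
This field kills $P$ and does not kill the $G$-invariant function $\kappa(A_2,A_3)$, so it is not tangent to the foliation. Hence $\partial\eta$ spans the invariant cocycles, and $H^1(\T)=0$. We conclude by Lemma \ref{tangent}.
\end{proof}

\subsection{The Painlev\'e foliation}

Let $g\geq2$ and put $e=2g+3$. Now $S=\OO(M)[\hbar]$. Write \eqref{lax} as $X_i=D_i+\hbar T_i$. This field has degree $2i-1$. Let $\T'$ be the module generated by the $X_i$, and let $\T=S\cdot R+\T'$. The fields $D_i$ preserve the fibers of
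\[
h:M\to\B\simeq\CC^{2g},\qquad L\mapsto f=V^2+UW=x^{2g+1}+f_2x^{2g-1}+\dots+f_{2g+1}.
\]
Let $\B^\circ$ be the set of squarefree $f$. Each $f_j$ has even degree $2j$, so we have the following \emph{parity principle}: a holomorphic tensor on $\B^\circ$ that is homogeneous of odd degree is zero.

If $U$ has distinct roots $x_k$, put $y_k=V(x_k)$. The points $(x_k,y_k)$ lie on the curve $C_f:y^2=f(x)$, and together with $f$ they determine $L$. The field $D(\lambda)=\sum\lambda^{g-i}D_i$ is given by
\[
D(\lambda)L=-\Bigl[\frac{L(\lambda)}{x-\lambda}+U(\lambda)E_{21},\,L\Bigr].
\]
Taking the upper right entry we obtain, along the fibers of $h$,
\begin{equation}\label{separation}
D(x_k)=2y_k\,\partial/\partial x_k.
\end{equation}

\begin{lemma}\label{fibers}
For every $g\geq1$ and every monic $f$ of degree $2g+1$, the scheme of triples $(U,V,W)$ with $U,W$ monic of degrees $g,g+1$, with $\deg V<g$ and with $V^2+UW=f$ is integral of dimension $g$.
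\end{lemma}

\begin{proof}
It is defined in $\CC^{2g}$ by the $g$ equations $V^2\equiv f\bmod U$. The open subset where $U$ is squarefree and prime to $f$ is smooth and irreducible of dimension $g$, being open in $\Sym^gC_f$. A root of $U$ of multiplicity $k$ contributes one parameter if it is not a zero of $f$, and at most $k-1$ parameters if it is. So the complement has dimension less than $g$. The scheme is therefore an irreducible, generically reduced complete intersection.
\end{proof}

\begin{lemma}
The fields $X_i$ are well defined, $\T'$ is closed under brackets, and $\T$ is good.
\end{lemma}

\begin{proof}
Give $x$, $E_{12}$, $E_{21}$ and the diagonal matrices the orders $2,1,-1,0$, and put $\Lambda=E_{12}+xE_{21}$. Then $L-\Lambda^{2g+1}$ has order at most $2g-1$. The tangent vectors to $M$ are the traceless polynomial matrices $\dot L$ of order at most $2g-1$ such that $\dot f=\tr(L\dot L)$ has degree less than $2g$.

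The matrix $x^{i-1-g}L-A_i$ equals $u_i\Lambda^{-1}$ plus terms of order at most $-2$. So $[A_i,L]$ is tangent to $M$. If a matrix $A$ has leading term $x^{i-1}\Lambda$, then
\begin{equation}\label{trace}
\tr(L\,\partial_xA)=(2i-1)x^{g+i-1}+\text{lower terms}.
\end{equation}
So $\partial_xA_i$ is tangent to $M$ too.

A bracket $[X_i,X_j]$ again has the form $\dot L=[A,L]+\hbar\,\partial_xA$, with $A\in\slt\otimes S[x]$. For such a field to be tangent to $M$, the leading term of $A$ must commute with $\Lambda$. It is therefore $c\,x^{l-1}\Lambda$ with $c\in S$ and $l\geq1$, and \eqref{trace} forces $l\leq g$. Subtracting $cA_l$ and repeating, we find that the bracket lies in $\T'$.

Where $\hbar\neq0$, the fields $R,X_1,\dots,X_g$ are independent by \eqref{trace}. Suppose that they are dependent at a point with $\hbar=0$ and $f\neq x^{2g+1}$. Since $Rf\neq0$, some nonzero combination $A$ of the $A_i$ commutes with $L$. Then $A=\phi(x)L$, where $\phi$ is a rational function of negative degree, and $L$ vanishes at a pole of $\phi$. The matrices $L$ that vanish at some $x_0$ form a set of codimension two in $M$, and the fiber $f=x^{2g+1}$ has codimension $2g$. So $\Sigma$ has codimension at least three.
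\end{proof}

Let $\N'=\Der_{\CC[\hbar]}S/\T'$. It is the submodule of $\N$ formed by the classes $\eta$ with $\eta(\hbar)\in\hbar S$. It has no $\hbar$-torsion, and $\N'/\hbar\N'$ is
\[
\overline\N=\Der\OO(M)/\langle D_1,\dots,D_g\rangle.
\]
We now consider homogeneous cocycles $\xi:\T'\to\N'$ of arbitrary degree, and write $\bar\xi$ for the reduction modulo $\hbar$. For a function $s$ on $\B$, the rule $D_i\mapsto\bar\xi(D_i)s$ defines a closed relative $1$-form, which we denote by $\bar\xi(s)$.

\begin{lemma}\label{normal}
The ideal $\I=(U,V,W)\subseteq\OO(M)[x]$ is prime, and $\eta\mapsto\eta(f)$ identifies $\overline\N$ with the set of elements of $\I$ of degree less than $2g$ in $x$. If all the forms $\bar\xi(f_j)$ are exact on general fibers, then $\bar\xi$ is a coboundary.
\end{lemma}

\begin{proof}
The quotient by $\I$ is a polynomial ring, as one sees by eliminating $u_g,v_g,w_{g+1}$. A field that kills $f$ is a polynomial combination of the $D_i$, because these are independent in codimension one. Also $\eta(f)=2V\,\eta V+W\,\eta U+U\,\eta W$ lies in $\I$.

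Conversely, let $aU+bV+cW$ have degree less than $2g$. Dividing $b$ and $c$ by $U$, we may assume that their degrees are less than $g$. Then $\deg a\leq g$, and $(\eta U,\eta V,\eta W)=(c,b/2,a)$ is tangent to $M$.

Now suppose that the forms are exact. By Lemmas \ref{division} and \ref{fibers}, there is $\phi\in\OO(M)[x]$ of degree less than $2g$ with $D_i\phi=\bar\xi(D_i)f\in\I$. The zero set of $\I$ consists of the pairs $(L,x_0)$ with $L=(x-x_0)\widetilde L$. By \eqref{separation}, the $D_i$ span on it the tangent spaces to the general fibers of $\widetilde L\mapsto\widetilde f=f/(x-x_0)^2$. By the same two lemmas in genus $g-1$, the function $\phi(x_0)$ is a polynomial in the coefficients of $\widetilde f$. Hence it is a polynomial in $x_0$ and the $f_j$.

Since $f'(x_0)=0$, we can write $\phi(x_0)=\phi_0(x_0)$ with $\phi_0\in\OO(\B)[x]$ of degree less than $2g$. Then $\phi-\phi_0$ defines an element of $\overline\N$ with coboundary $\bar\xi$.
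\end{proof}

For $f\in\B^\circ$, the points $(x_k,y_k)$ identify the fiber $M_f$ with $J\setminus\Theta$, the Jacobian of $C_f$ minus its theta divisor \cite[Chapter IIIa]{Mu}. Since $\Theta$ is irreducible and ample, the Gysin sequence gives
\begin{equation}\label{gysin}
H^1(M_f)=H^1(J),\qquad \ker\bigl(\textstyle\bigwedge^2H^1(M_f)\to H^2(M_f)\bigr)=\CC\,[\Theta].
\end{equation}
We regard a cycle on $C_f$ as a cycle on $M_f$ by moving one point $(x_k,y_k)$ along it and fixing the others.

Over a small ball $\B'\subseteq\B^\circ$, choose a basis $\gamma_1,\dots,\gamma_{2g}$ of $H_1(C_f,\mathbb Z)$ and put $z_a=\oint_{\gamma_a}y\,dx$. These functions have degree $e$.

\begin{lemma}\label{angles}
There are multivalued holomorphic functions $\theta_a$ on $h^{-1}(\B')$, of degree zero, whose differentials are single-valued and depend linearly on $\gamma_a$, such that
\[
T_iz_a=D_i\theta_a,\qquad \oint_{\gamma_b}d\theta_a=\pm2\pi\sqrt{-1}\;\gamma_a\cdot\gamma_b
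\]
with a fixed sign. In particular $X_i(z_a-\hbar\theta_a)=O(\hbar^2)$, the classes $[d\theta_a]$ form a basis of $H^1(M_f)$, and the $z_a$ are local coordinates on $\B^\circ$.
\end{lemma}

\begin{proof}
The column $\psi=(1,(y-V)/U)^t$ and the row $\psi^*=(y+V,U)/2y$ are eigenvectors of $L$ with eigenvalue $y$, and $\psi^*\psi=1$. Put
\[
\vartheta=\psi^*\partial_x\psi\,dx,\qquad \theta_a=\oint_{\gamma_a}\vartheta,
\]
where the contour avoids the zeros of $U$ and $f$. For general $L$, the form $\vartheta$ has residue $-1$ at each point $(x_k,-y_k)$, residue $1/2$ at each finite branch point, and no other finite poles. So $d\theta_a$ does not depend on the contour, and its periods are as stated.

From $D_iL=[A_i,L]$ we get $D_i\psi=(A_i-c)\psi$ and $D_i\psi^*=-\psi^*(A_i-c)$, for a rational function $c$ on $C_f$. Therefore
\[
D_i(\psi^*\partial_x\psi)=\psi^*(\partial_xA_i)\psi-\partial_xc=T_iy-\partial_xc.
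\]
Integration gives $D_i\theta_a=T_iz_a$. Finally, a linear relation among the $dz_a$ at $f$ would give the same relation among the $d\theta_a$ on $M_f$, which their periods exclude.
\end{proof}

Let $\xi:\T'\to\N'$ be a cocycle of degree $\mu$. Write
\[
[\bar\xi(z_a)]=\sum_cb_{ac}\,[d\theta_c],\qquad \beta_a=\sum_cb_{ac}\,dz_c.
\]
The form $\beta_a$ has degree $\mu+2e$. The tensor $\beta=\sum\beta_a\otimes\partial/\partial z_a$ does not depend on the basis of cycles. So it is defined on all of $\B^\circ$, and it has degree $\mu+e$. We call it the \emph{symbol} of $\xi$. The next lemma is the main place where $g\geq2$ is used.

\begin{lemma}\label{closed}
The forms $\beta_a$ are closed.
\end{lemma}

\begin{proof}
Let $d_\T$ be the differential along the leaves of $\T'$. By Lemma \ref{angles}, the leafwise $1$-form $\chi:X\mapsto\xi(X)(z_a-\hbar\theta_a)$ is well defined modulo $\hbar^2$. By \eqref{cocycle} it is closed modulo $\hbar^2$. Its reduction modulo $\hbar$ is $\bar\xi(z_a)$. After shrinking $\B'$ we can therefore write
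\[
\chi=\sum_cb_{ac}\,d_\T\theta_c+d_\T\phi+\hbar\chi',
\]
with $\phi$ and $\chi'$ holomorphic on $h^{-1}(\B')$. Apply $d_\T$, use $d_\T z_b\equiv\hbar\,d_\T\theta_b\bmod\hbar^2$, and divide by $\hbar$. We find that
\[
\sum_{b,c}\frac{\partial b_{ac}}{\partial z_b}\,d\theta_b\wedge d\theta_c
\]
is exact on each fiber.

By \eqref{gysin}, $d\beta_a=c_a\sigma$ for some functions $c_a$. Here $\sigma$ is the symplectic form with constant coefficients in the $dz_b$ that corresponds to $[\Theta]$. Then $dc_a\wedge\sigma=0$, and since $2g\geq4$ the $c_a$ are constant. The vector field $\sum c_a\,\partial/\partial z_a$ is defined on all of $\B^\circ$ and has odd degree $-e$. So it vanishes.
\end{proof}

\begin{lemma}\label{regular}
Let $\chi$ be a closed relative $1$-form with all $\chi(D_i)\in\OO(M)$. Write $[\chi]=\sum b_c[d\theta_c]$ and put $\ell(\chi)=\sum b_cz_c$. Then $\ell(\chi)$ is a polynomial on $\B$.

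Suppose that $f_0$ has one double root $x_0$ and that its other roots are simple. If all the $\chi(D_i)$ vanish where $L(x_0)=0$, then $\ell(\chi)(f_0)=0$.
\end{lemma}

\begin{proof}
In a symplectic basis $\mathsf a_j,\mathsf b_j$ of cycles, $\ell(\chi)$ is a constant multiple of
\[
\sum_j\Bigl(z_{\mathsf a_j}\oint_{\mathsf b_j}\chi-z_{\mathsf b_j}\oint_{\mathsf a_j}\chi\Bigr).
\]
It is single-valued on $\B^\circ$. Let $\Delta$ be the discriminant and let $f\to f_0$, with $\arg\Delta$ bounded. Take for $\mathsf a_1$ a fixed small circle around $x_0$. Let $\mathsf b_1$ cross it, and let the other cycles avoid a neighborhood of $x_0$.

Compute the periods by moving $(x_1,y_1)$, with $x_2,\dots,x_g$ fixed and general. By \eqref{separation} the integrand is $\chi(D(x_1))\,dx_1/2y_1$. Its numerator is holomorphic in $(x_1,y_1,f)$ and bounded. Hence $\oint_{\mathsf b_1}\chi=O(\log|\Delta|)$, and the other periods are bounded. All the $z_a$ are bounded, and $z_{\mathsf a_1}=O(\Delta)$. So $\ell(\chi)$ extends holomorphically across general points of $\Delta=0$, and then to all of $\B$. It is a finite sum of homogeneous functions, hence a polynomial.

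Under the last hypothesis every term of the sum tends to zero. This is clear for $z_{\mathsf a_1}\oint_{\mathsf b_1}\chi$. The period $\oint_{\mathsf a_1}\chi$ tends to a residue at the node. This residue is a multiple of the value of $\chi(D(x_0))$ at a point of $M_{f_0}$ with $(x_1,y_1)=(x_0,0)$. At that point $U$ has a simple zero at $x_0$ and $f_0-V^2$ has a multiple zero, so $L(x_0)=0$ and the value is zero.

For the cycles with $j\geq2$, compute the periods with $(x_2,y_2)=(x_0,\sqrt{f(x_0)})$ instead. In the limit the whole path lies in $L(x_0)=0$, so the integrand tends to zero uniformly.
\end{proof}

\begin{proposition}\label{vanishing}
Let $\xi:\T'\to\N'$ be a cocycle of degree $\mu$. If $\mu$ is even, then $\xi$ is a coboundary. If $\mu$ is odd, then $\hbar\xi$ is a coboundary.
\end{proposition}

\begin{proof}
We use induction on $\mu$. Cocycles of sufficiently negative degree vanish.

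If $\mu$ is even, the symbol vanishes by parity. By Lemma \ref{normal}, $\xi=\partial\eta+\hbar\xi''$, where $\xi''$ is a cocycle of odd degree $\mu-e$. The induction hypothesis applies.

Let $\mu$ be odd. Then $\mu+2e\neq0$. By Lemma \ref{closed} and Euler's formula, $\beta_a=d\zeta_a$ with $\zeta_a=i_R\beta_a/(\mu+2e)$. The vector field $\zeta=\sum\zeta_a\,\partial/\partial z_a$ on $\B^\circ$ satisfies
\[
\zeta(f_j)=\frac{e}{\mu+2e}\,\ell(\bar\xi(f_j)).
\]
By Lemma \ref{regular} it is polynomial. The second part of that lemma, applied to $\chi=\bar\xi(f(x_0))$, shows that $\zeta(f)$ vanishes on a dense subset of the zero set of $\I$. By Lemma \ref{normal}, $\zeta$ lifts to a homogeneous polynomial vector field $\widetilde\zeta$ on $M$.

The brackets $[D_i,\widetilde\zeta]$ kill $f$. So $\partial\widetilde\zeta=\hbar\xi'$ for a cocycle $\xi'$ of degree $\mu$. Modulo $\hbar^2$ we have
\[
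[X_i,\widetilde\zeta](z_a-\hbar\theta_a)\equiv X_i(\zeta_a-\hbar\,\widetilde\zeta\theta_a)\equiv\hbar\Bigl(\sum_c\frac{\partial\zeta_a}{\partial z_c}D_i\theta_c-D_i(\widetilde\zeta\theta_a)\Bigr).
\]
The function $\widetilde\zeta\theta_a$ is single-valued, so $\xi'$ has the same symbol as $\xi$. By Lemma \ref{normal}, $\xi=\xi'+\partial\eta+\hbar\xi''$ with $\xi''$ of even degree $\mu-e$. By induction $\xi''$ is a coboundary, and hence so is $\hbar\xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (2)]
Let $\xi:\T\to\N$ be a cocycle of degree zero with $\xi(R)=0$. We first remove its component transverse to $\hbar=0$. The rule $\chi(D_i)=(\xi(X_i)\hbar)|_{\hbar=0}$ defines a closed relative $1$-form. Write $[\chi]=\sum b_c[d\theta_c]$ and put $\nu=\sum b_c\,dz_c$.

The cocycle $\hbar\xi$ takes values in $\N'$, where it is represented by
\[
X\longmapsto \hbar\,\xi(X)-\tfrac1e\,(\xi(X)\hbar)\,R.
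\]
Its symbol is therefore given by $\beta_a=-z_a\nu$. By Lemma \ref{closed}, $d(z_a\nu)=0$ for all $a$. Hence $\nu\wedge d(z_a/z_1)=0$ for all $a$. These differentials span a space of dimension $2g-1\geq3$, so $\nu=0$.

By Lemma \ref{division}, $\chi$ is the relative differential of a polynomial $\phi\in\OO(M)$ of degree $e$. Then $\xi-\partial(\phi\,\partial/\partial\hbar)$ takes values in $\N'$, and it is a coboundary by Proposition \ref{vanishing}. So $H^1(\T)=0$, and we conclude by Lemma \ref{tangent}.
\end{proof}

\section{Applications}

\subsection{Irreducible components}

To pass to $\PP^N$ we follow the plan of \cite{GMQV}: a Zariski tangent vector of a pullback is decomposed into a deformation of the map and a deformation of the foliation. The theorem of \cite{GMQV} is for codimension one, so we include a proof of the case we need.

\begin{proposition}\label{pullback}
Let $\T$ be a good module with $H^1(\T)=0$, and let $\alpha$ be its foliation. Let $N\geq m+2$, and let $F:\PP^N\dashrightarrow\PP^m(\bar e)$ be general of degree $k$. Then every first order deformation of $\omega=F^*\alpha$ has the form $(F+\varepsilon G)^*\alpha$, with $\deg G_i=ke_i$.
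\end{proposition}

\begin{proof}
Regard $F$ as a map $\CC^{N+1}\to\CC^{m+1}$. Its zero fiber is the cone over a smooth connected complete intersection. So $F$ is flat. All its fibers are integral, since their associated graded rings are domains. The critical set meets the zero fiber at most at the origin. It is therefore finite over its image, and it has dimension at most $m$ by Sard's theorem. The general fiber is the Milnor fiber of an isolated complete intersection singularity of dimension at least two, so it is simply connected \cite{Ha}.

Let $\mathcal U=\CC^{m+1}\setminus\Sigma$. The set of noncritical points in $F^{-1}(\mathcal U)$ has complement of codimension at least three. On it, $\omega$ is regular with normal bundle $F^*\N$. As in Lemma \ref{tangent}, a Zariski tangent vector gives a cocycle $\xi$ there.

The restriction of $\xi$ to the fibers of $F$ is a closed relative $1$-form with values in $F^*\N$. On the generic fiber it is the relative differential of a unique section $\eta$ with $\rho(\eta)=0$. By uniqueness $\eta$ has degree zero. By Lemma \ref{division}, applied in local frames of $\N$, it is regular on $F^{-1}(\mathcal U)$. Since $\T$ is free and $H^1(F^{-1}(\mathcal U),\OO)=0$, the section $\eta$ is the class of some $\sum G_i\,\partial/\partial x_i$ with $\deg G_i=ke_i$.

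The deformation $(F+\varepsilon G)^*\alpha$ has cocycle $\pm\partial\eta$. After subtracting it, we may assume that $\xi$ vanishes on the fibers of $F$. Let $\widetilde X$ be a local lift of $X\in\T$. Then $\xi(\widetilde X)$ does not depend on the lift, and by \eqref{cocycle} it is constant along the fibers. So $\xi$ is the pullback of a cocycle of $\T$. By hypothesis that cocycle is $\partial\eta'$ for a field $\eta'$ of degree zero. Hence $\xi$ comes from the deformation of $F$ given by $G=\pm\eta'\circ F$. Multiples of $\omega$ are obtained by rescaling $F$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{components}]
Consider the orbit map of $\mathrm{PGL}_{m+1}$, or the map $F\mapsto F^*\alpha$. Each is a morphism from a smooth irreducible variety to the space of foliations. By Section 3 and Proposition \ref{pullback}, its differential at a general point maps onto the Zariski tangent space. So the space of foliations is smooth at the image of that point, and the image of the morphism contains a neighborhood of it.
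\end{proof}

\subsection{The general element of a Painlev\'e component}

We work with the foliation $\T'$ on $M\times\CC$. Its restriction to $\hbar=1$ is a finite cover of the restriction of $\mathcal P(g)$ to an open set. The smooth fibers $M_f\times\{0\}$ are leaves. By Lemma \ref{angles}, the holonomy of a loop $\gamma$ in $M_f$ acts on a transversal with coordinates $(z,\hbar)$ by
\begin{equation}\label{holonomy}
z\longmapsto z+\hbar\oint_\gamma d\theta+O(\hbar^2).
\end{equation}

\begin{lemma}\label{leading}
Consider an algebraic, possibly multivalued, object on the normal bundle $\N'$ that is invariant under holonomy.
\begin{enumerate}
\item If it is a tensor, its leading coefficient at $\hbar=0$ is constant in the coordinates $z$ and invariant under $\mathrm{Sp}_{2g}(\CC)$.
\item If it is a subbundle, the same holds for its limit at $\hbar=0$.
\item If it is a projective connection, it is single-valued, has no pole along $\hbar=0$, and restricts there to the flat projective connection with charts $z$.
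\end{enumerate}
\end{lemma}

\begin{proof}
On a general transversal, expand a branch of the object as a Puiseux series $\hbar^r(\phi_0(z)+o(1))$. For a subbundle we use a chart of the Grassmannian, with $r=0$. For a projective connection we use the trace-free Christoffel symbols, with $r\leq0$.

The branch is preserved by the loops in a finite index subgroup of the fundamental group of a Zariski open subset of $M_f$. The periods of these loops span $\CC^{2g}$. The Jacobian matrix of \eqref{holonomy} is $1+O(\hbar^2)$. So the terms of order $\hbar^{r+1}$ in the invariance equation show that $\phi_0$ is constant.

By algebraicity, $\phi_0$ has a finite orbit under the monodromy of $\B^\circ$. This monodromy has finite index in $\mathrm{Sp}_{2g}(\mathbb Z)$ \cite{AC}, so $\phi_0$ is invariant under $\mathrm{Sp}_{2g}(\CC)$. This proves (1) and (2).

An invariant tensor with three indices is zero, since $-1\in\mathrm{Sp}_{2g}(\CC)$. So in (3) we have $r=0$ and $\phi_0=0$. The difference of two branches of the connection is a tensor with three indices, and it vanishes by (1).
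\end{proof}

\begin{lemma}\label{nohypersurface}
The only irreducible homogeneous hypersurface invariant under $\T'$ is $\hbar=0$.
\end{lemma}

\begin{proof}
Let $\Phi$ be the equation of another one, and let $\Phi_0=\Phi|_{\hbar=0}$. The zero set of $\Phi_0$ is invariant under the $D_i$, so it misses the general fiber of $h$. The units on $J\setminus\Theta$ are constant, so $\Phi_0\in\OO(\B)$.

We have $X_i\Phi=k_i\Phi$, where $k_i$ has degree $2i-1<e$ and so does not involve $\hbar$. Setting $\hbar=0$ gives $k_i=0$. By Lemma \ref{leading}, $\Phi_0$ is constant. This contradicts $\deg\Phi>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exotic}]
(1) Suppose that $\mathcal G$ is such a pullback. The fibers of the corresponding map have larger dimension than those of $Y\dashrightarrow\PP^{3g}(\bar e)$. So an algebraic family of curves tangent to $\T'$ covers a dense subset of $M\times\CC$.

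Fix a general $L\in M$, and take curves of the family through $(L,\hbar)$ as $\hbar\to0$. Their limit contains an irreducible curve through $L$. After a base change, locally of the form $\hbar=\tau^k$, and normalization, the family is smooth along an affine curve $C_0$ dominating that curve. It is then formally trivial along $C_0$.

If $\sum a_iX_i$ is a tangent vector to a curve of the family, the derivative of $f_j$ along it is $\tau^k\sum a_iT_if_j$. The terms of order zero show that $C_0$ maps to a fiber $M_f$. The terms of order $\tau^k$ show that the forms $D_i\mapsto T_if_j$ are exact on $C_0$. By Lemma \ref{angles}, their classes span $H^1(J)$. This is impossible, because a nonconstant map from a curve to $J$ is nonzero on $H^1$.

(2) A foliation containing $\mathcal G$ defines a subbundle of the normal bundle of $\mathcal G$ that is invariant under holonomy. It is constant on the components of the general fibers of $Y\dashrightarrow\PP^{3g}(\bar e)$, so it descends to a multivalued invariant subbundle of $\N'$. By Lemma \ref{leading} its rank is $0$ or $2g$.

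(3) An invariant projective connection descends in the same way. By Lemma \ref{leading} it is rational and has no pole along $\hbar=0$. Its polar divisor is homogeneous and invariant, so it is empty by Lemma \ref{nohypersurface}. Thus the connection is regular wherever the $X_i$ are independent.

Every fiber of $h$ contains such a point at which $h$ is a submersion, by \eqref{separation} and the proof of Lemma \ref{fibers}. So the projective structure with charts $z$ extends from $\B^\circ$ to the simply connected space $\B$. The $z_a$ are then single-valued on $\B^\circ$, which contradicts the parity principle.
\end{proof}

\begin{remark}
No other finite-dimensional transverse geometry can replace the projective one. More precisely, the transverse Galois pseudogroup of $\mathcal P(g)$ in the sense of Malgrange \cite{Ma} is infinite-dimensional.

To see this, note that the contraction of the volume form of $M$ with $X_1,\dots,X_g$ is an invariant transverse volume form. Indeed, its cofactors do not involve $\hbar$, as in Lemma \ref{nohypersurface}, and at $\hbar=0$ it is a constant multiple of $df_2\wedge\dots\wedge df_{2g+1}$. By Theorem \ref{exotic} (2), the pseudogroup is transitive with irreducible linear isotropy algebra. This algebra is traceless, hence semisimple.

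If a finite-dimensional transitive Lie algebra of vector fields with irreducible linear isotropy contains a nonzero field vanishing to order two, then its linear isotropy contains the identity \cite{KN}. So a finite-dimensional pseudogroup would have linearizable isotropy. It would then preserve an affine connection on a finite cover, which Theorem \ref{exotic} (3) excludes.
\end{remark}

\subsection{Perturbations of arbitrary degree}

Proposition \ref{vanishing} also gives a statement that does not refer to any compactification.

\begin{corollary}
Let $g\geq2$ and $\hbar=1$. Let $\xi_1,\dots,\xi_g$ be polynomial vector fields on $M$ of any degrees, and suppose that the fields $X_i+\varepsilon\xi_i$ span an involutive distribution modulo $\varepsilon^2$. Then a polynomial change of variables $\mathrm{id}+\varepsilon\eta$ transforms this distribution into that of the first Painlev\'e hierarchy.
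\end{corollary}

\begin{proof}
The $\xi_i$ define a cocycle. Decompose it according to degrees modulo $e$, and homogenize each part with powers of $\hbar$. We obtain homogeneous cocycles $\T'\to\N'$. By Proposition \ref{vanishing} they become coboundaries after multiplication by $\hbar$. Now set $\hbar=1$.
\end{proof}

\section{A word on equations with one time}

The bounds $n\geq5$ and $g\geq2$ both say that there are at least two times. With one time the integrability condition no longer constrains the nonlinear generator.

For $g=1$, the foliation $\mathcal P(1)$ is the first Painlev\'e equation on $\PP(2,3,4,5)$. The vector fields of degrees one and zero form spaces of dimensions $8$ and $6$. So there is a space of dimension $7$ of first order deformations, of which a subspace of dimension at most $5$ is trivial.

For $n=4$, the Schlesinger foliation has a single quadratic generator, which can be chosen $H$-invariant. Now $\kappa(L,L)$ belongs to $\VV_4$, and we may add any multiple of it to the $P$-component of that generator. The result is still involutive, but it no longer preserves the discriminant. This is the term excluded by the inequality $2n-4>n$ in Lemma \ref{step1}.

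\begin{thebibliography}{99}
\small

\bibitem{AC} N. A'Campo, \emph{Tresses, monodromie et le groupe symplectique}, Comment. Math. Helv. 54 (1979).

\bibitem{BM} T. Bridgeland and D. Masoero, \emph{On the monodromy of the deformed cubic oscillator}, Math. Ann. 385 (2023).

\bibitem{CA} O. Calvo-Andrade, \emph{Irreducible components of the space of holomorphic foliations}, Math. Ann. 299 (1994).

\bibitem{CLN} D. Cerveau and A. Lins Neto, \emph{Irreducible components of the space of holomorphic foliations of degree two in $\mathbf{CP}(n)$, $n\geq3$}, Ann. of Math. 143 (1996).

\bibitem{CLE} D. Cerveau, A. Lins Neto and S. J. Edixhoven, \emph{Pull-back components of the space of holomorphic foliations on $\mathbb{CP}(n)$, $n\geq3$}, J. Algebraic Geom. 10 (2001).

\bibitem{CLLPT} D. Cerveau, A. Lins Neto, F. Loray, J. V. Pereira and F. Touzet, \emph{Complex codimension one singular foliations and Godbillon--Vey sequences}, Mosc. Math. J. 7 (2007).

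\bibitem{Ch} H. Chiba, \emph{The first, second and fourth Painlev\'e equations on weighted projective spaces}, arXiv:1311.1877; \emph{Kovalevskaya exponents and the space of initial conditions of a quasi-homogeneous vector field}, arXiv:1407.1511.

\bibitem{CSLN} W. Costa e Silva and A. Lins Neto, \emph{Pull-back components of the space of foliations of codimension $\geq2$}, arXiv:1607.06744.

\bibitem{CP} F. Cukierman and J. V. Pereira, \emph{Stability of holomorphic foliations with split tangent sheaf}, Amer. J. Math. 130 (2008).

\bibitem{CPV} F. Cukierman, J. V. Pereira and I. Vainsencher, \emph{Stability of foliations induced by rational maps}, Ann. Fac. Sci. Toulouse Math. 18 (2009).

\bibitem{DM} M. Dunajski and T. Moy, \emph{Heavenly metrics, hyper-Lagrangians and Joyce structures}, arXiv:2402.14352.

\bibitem{GA} J. Gargiulo Acea, \emph{Logarithmic forms and singular projective foliations}, Ann. Inst. Fourier 70 (2020).

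\bibitem{GMQV} J. Gargiulo Acea, A. Molinuevo, F. Quallbrunn and S. Velazquez, \emph{Stability of pullbacks of foliations on weighted projective spaces}, arXiv preprint (2022).

\bibitem{Go} P. Godfard, \emph{Rigidity of Fibonacci representations of mapping class groups}, arXiv:2303.15366.

\bibitem{Ha} H. Hamm, \emph{Lokale topologische Eigenschaften komplexer R\"aume}, Math. Ann. 191 (1971).

\bibitem{Jo} J. P. Jouanolou, \emph{\'Equations de Pfaff alg\'ebriques}, Lecture Notes in Math. 708, Springer, 1979.

\bibitem{KN} S. Kobayashi and T. Nagano, \emph{On filtered Lie algebras and geometric structures I}, J. Math. Mech. 13 (1964).

\bibitem{Ko} B. Kostant, \emph{Eigenvalues of a Laplacian and commutative Lie subalgebras}, Topology 3, suppl. 2 (1965).

\bibitem{Ma} B. Malgrange, \emph{Le groupo\"{\i}de de Galois d'un feuilletage}, Monogr. Enseign. Math. 38 (2001).

\bibitem{Mu} D. Mumford, \emph{Tata lectures on theta II}, Progr. Math. 43, Birkh\"auser, 1984.

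\bibitem{NS} A. Nakayashiki and F. Smirnov, \emph{Cohomologies of affine hyperelliptic Jacobi varieties and integrable systems}, Comm. Math. Phys. 217 (2001).

\bibitem{Sa} K. Saito, \emph{Theory of logarithmic differential forms and logarithmic vector fields}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 27 (1980).

\bibitem{Sch} L. Schlesinger, \emph{\"Uber eine Klasse von Differentialsystemen beliebiger Ordnung mit festen kritischen Punkten}, J. Reine Angew. Math. 141 (1912).

\bibitem{Ta} K. Takasaki, \emph{Hamiltonian structure of PI hierarchy}, SIGMA 3 (2007), 042.

\end{thebibliography}

\end{document}
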